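\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ann}{\mathbb{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sampling Five-Colourings of the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $q\geq5$, we prove that the Glauber dynamics on proper $q$-colourings of an $n$-vertex region of the triangular lattice with free boundary mixes in $O(n^2)$ steps. The region may have any shape, provided that it has no small holes. Five colours are necessary, and with five colours the bound is tight. Jalsenius proved rapid mixing for nine colours, and the recent solution of Jerrum's conjecture gives eight. We also prove strong spatial mixing for $q\geq5$ under a mild condition on the boundary colouring, and give an FPRAS for simply connected regions with arbitrary boundary colourings. The proofs use the integrability of the model and need no computer assistance.
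\end{abstract}

\section{Introduction}

We study how many colours are needed to sample proper colourings of the triangular lattice by recolouring one vertex at a time. In statistical physics these colourings are the ground states of the anti-ferromagnetic Potts model. Baxter's exact, though non-rigorous, solution~\cite{baxter} predicts that the model is critical with four colours and disordered with five or more. Mixing proofs have stopped well short of this threshold.

The lattice has degree six, and with fewer than eight colours there are colourings in which no interior vertex can be changed. With fewer than seven, a boundary colouring can force correlations of unbounded range along a thin region. An argument that treats all local configurations alike therefore cannot succeed.

We reach five colours in three stages. First, functional equations give a spectral gap for the transfer matrix. Second, we turn this gap into decay of influence from worst-case boundaries. Third, we show that a 3-coloured band of bounded thickness can absorb any cascade of recolourings, which lets the dynamics dissolve frozen areas.

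\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:repair} gives a local repair lemma. Sections~\ref{sec:transfer} to~\ref{sec:decay} prove strong spatial mixing, and Section~\ref{sec:glauber} treats the Glauber dynamics. The algebraic identities are verified in Section~\ref{sec:comp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

The triangular lattice has vertex set $\mathbb Z^2$ and edge vectors $\pm(1,0),\pm(0,1),\pm(1,1)$. We write $\dist$ for its graph distance. Angles refer to the equilateral drawing. A \emph{box} is a product of two integer intervals, and a \emph{tile} is a $12\times12$ box.

A \emph{region} $R$ is a finite vertex set, and $\partial R$ is the set of its outside neighbours. A \emph{hole} is a finite component of the complement $R^c$. A \emph{boundary colouring} $\calB$ gives colours from $[q]=\{1,\dots,q\}$ to some vertices of $\partial R$, not necessarily properly. The boundary is \emph{free} if no vertex is coloured. We write $\pi_\calB$ for the uniform distribution on proper colourings of $R$ in which every vertex avoids the colours of its boundary neighbours, and $\pi_\calB(R')$ for its marginal on $R'$. As in~\cite{gmp,jal}, the proofs also colour individual boundary edges. Such an edge forbids its colour at its endpoint in $R$.

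A tile is \emph{clear} if it contains no coloured boundary vertex and no outer endpoint of a coloured boundary edge. A boundary colouring is \emph{roomy} if every vertex of $R$ lies in a clear tile. The free boundary of any region is roomy. If $R$ is a union of tiles, every boundary colouring is roomy.

The letters $c,C$ denote positive constants that depend only on $q$ and may change between occurrences. Square brackets around a statement denote its indicator.

\subsection{The Glauber dynamics}

A step of the \emph{Glauber dynamics} selects a uniform vertex of $R$ and gives it a uniform colour among those absent from its neighbours. We call a legal change at one vertex a \emph{move}. The \emph{mixing time} $\tau(\delta)$ is the number of steps needed, from the worst start, to come within total variation distance $\delta$ of $\pi_\calB$.

\subsection{Approximate counting}

An \emph{FPRAS} estimates the number of colourings within a factor $e^{\pm\varepsilon}$, with probability at least $3/4$, in time polynomial in $|R|$ and $1/\varepsilon$.

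\section{Our results and related work}\label{sec:results}

Fix an integer $q\geq5$. There are positive constants $h_0,\beta,\beta'$, depending only on $q$, for which the following theorems hold. We say that $R$ has \emph{no small holes} if each of its holes has at least $h_0$ vertices.

\begin{theorem}[Strong spatial mixing]\label{thm:ssm}
Let $R$ have no small holes. Let $\calB,\calB'$ be roomy boundary colourings that both colour $w\in\partial R$ and agree elsewhere. For every $R'\subseteq R$,
\[
d_{\rm tv}(\pi_\calB(R'),\pi_{\calB'}(R'))\leq\beta|R'|e^{-\beta'd_R(w,R')},
\]
where $d_R$ is the distance along paths through $R$.
\end{theorem}

\begin{theorem}[Rapid mixing]\label{thm:glauber}
On an $n$-vertex region with no small holes and free boundary, the Glauber dynamics has $\tau(\delta)=O(n^2+n\log\frac1\delta)$.
\end{theorem}

\begin{theorem}[Arbitrary boundaries]\label{thm:fpras}
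Given a region $R$ without holes and any boundary colouring $\calB$, one can decide in polynomial time whether a colouring exists. If it does, one can sample within distance $\delta$ of $\pi_\calB$ in time polynomial in $|R|$ and $\log\frac1\delta$, and there is an FPRAS for the number of colourings.
\end{theorem}

Theorems~\ref{thm:ssm} and~\ref{thm:glauber} are sharp in several respects.
\begin{itemize}
\item Both fail for $q=4$. On a ball of radius one, the colouring $(i,j)\bmod2$ admits no move. In a box, alternating colours $1,2$ below the bottom row force every row to alternate, so one further boundary vertex determines the top row.
\item For $q=5$ the mixing time can be $\Omega(n^2)$. A box with two rows is the square of a path. Colour the path cyclically. Except near its ends, a vertex cannot move before a neighbour has moved. Hence the middle vertex is unlikely to move within $cn^2$ steps.
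\item Roominess cannot be dropped for $q=5,6$, since a boundary colouring can confine a single row to two colours.
\item Theorem~\ref{thm:glauber} cannot allow all boundary colourings for $q\leq7$, even on boxes, since the colouring $i+2j\bmod q$ of the lattice admits no move.
\end{itemize}
We have not been able to remove the hypothesis on small holes, and our constants are not explicit.

Mixing on this lattice was proved for eleven colours by Salas and Sokal~\cite{ss}, for ten by Goldberg, Martin and Paterson~\cite{gmp}, and for nine by Jalsenius~\cite{jal}. Mizgerd~\cite{miz} recently proved rapid mixing with $\Delta+2$ colours on all graphs of maximum degree $\Delta$, and reports independent work of Shao and Shi. This covers $q\geq8$, including regions with small holes. The new cases of Theorem~\ref{thm:glauber} are thus $q=5,6,7$. For sampling with few colours on the square lattice, see Platnick and Randall~\cite{pr}.

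We borrow several ideas. Integrability is due to Baxter~\cite{baxter}. Our weights are a form of the Izergin--Korepin solution~\cite{ik}, whose relation to colourings is described by Vernier, Jacobsen and Salas~\cite{vjs}. Functional equations for eigenvalues are a standard method in that field~\cite{resh}. The one-dimensional nature of planar boundaries was used to prove strong mixing by Martinelli, Olivieri and Schonmann~\cite{mos}, Alexander~\cite{alex} and Ott~\cite{ott}. The block couplings follow~\cite{dsvw}. Section~\ref{sec:glauber} uses the extension of Kempe chains along a degeneracy order~\cite{lvm}, droplets from bootstrap percolation~\cite{al}, and a constrained Poincar\'e inequality of Martinelli and Toninelli~\cite{mt}.

\section{Repairing colourings}\label{sec:repair}

\begin{lemma}\label{lem:fill}
Suppose that each edge leaving a tile forbids at most one colour. Then the tile, and hence each of its subgraphs, has a proper colouring that respects these constraints.
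\end{lemma}

\begin{proof}
Take the tile $[-5,6]^2$ and give colour 1 to the independent set
\[I=\{(1,0),(0,1),(-1,-1),(3,1)\}.\]
The hexagons centred on $I$ are four cells of a honeycomb, and their union is a disc. The triangles of the tile outside this disc are connected through edges. They cover all vertices except $I$ and the origin, and one of them contains $(1,1)$ and $(2,1)$. So we can order the vertices outside $I$, starting with $(0,0),(1,1),(2,1)$, so that each subsequent vertex has two earlier neighbours.

Colour greedily in reverse order. The vertices $(2,1)$ and $(1,1)$ each have an earlier neighbour and two neighbours in $I$. The origin has three neighbours in $I$. Thus no vertex meets more than four forbidden colours.
\end{proof}

Refilling a clear tile removes all conflicts that touch it and creates none. Roomy boundary colourings therefore extend to the region. Moreover:
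\begin{quote}
(F) Adding one constraint, at a vertex that afterwards lies in a clear tile, divides the number of colourings by at most $q^{144}$.
\end{quote}
The same holds on cylinders of circumference at least 13.

The \emph{spread} of a positive matrix $K$ is
\[
D(K)=\max\log\frac{K(\sigma,\tau)K(\sigma',\tau')}{K(\sigma,\tau')K(\sigma',\tau)}.
\]
Multiplication by non-negative matrices does not increase it, as long as the product is positive. The matrix $K$ is within a factor $e^{\pm D(K)}$ of a product $\alpha(\sigma)\gamma(\tau)$. For any weights $y\geq0$, the distributions proportional to $K(\sigma,\cdot)y(\cdot)$ are within total variation distance $1-e^{-D(K)}$ of each other.

\section{Transfer matrices}\label{sec:transfer}

Define $x\in(-1,0)$ by $q=2-x-1/x$, and put $r=-x$. Then $1/q\leq r\leq\min(2/q,0.39)$. Let $\Ann[s,t]=\{u\in\mathbb C:r^t\leq|u|\leq r^s\}$. With $u'=x^3/u$, set
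\begin{gather*}
A(u)=(x-u/x)(1-u'),\qquad B(u)=(1-u)(1-u'),\\
\kappa(u)=\frac1r\exp\Bigl(-\sum_{n\geq1}\frac{x^{2n}(u^n+u'^n)}{n(1-x^n+x^{2n})}\Bigr)\qquad(r^5<|u|<r^{-2}).
\end{gather*}
A unit square whose sides are properly coloured has weight
\[
W_u=B(u)+A(u)[\mathrm{SW}=\mathrm{NE}]+A(u')[\mathrm{SE}=\mathrm{NW}],
\]
where the compass points denote its corner colours. Otherwise its weight is zero. As $W_x=B(x)[\mathrm{SW}\neq\mathrm{NE}]$, the value $u=x$ gives the triangular lattice. The value $u=x^2$ gives its mirror image.

Let $w_1,\dots,w_L$ have modulus one. For cyclic rows $\sigma$ (below) and $\tau$ (above), define
\[
T(u)(\sigma,\tau)=\prod_{i=1}^L\frac{W_{uw_i}(\sigma_i,\sigma_{i+1},\tau_i,\tau_{i+1})}{\kappa(uw_i)}.
\]
Reflection gives $T(u)^*=T(x^3/\bar u)$. The next lemma is proved in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:alg}
\textup{(a)} Regard $W_u/\kappa(u)$ as an operator from the SW colour to the NE colour, controlled by the other two corners. For $|u|=1$ it is a combination of three mutually orthogonal projections, with coefficients of modulus one.

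\textup{(b)} The matrices $T(u)$ commute, and so are normal.

\textup{(c)} $T(u/x)T(ux)-T(u)$ vanishes at $u=x$ to order at least $|\{i:w_i=1\}|$.
\end{lemma}

\begin{lemma}\label{lem:gap}
There is $\theta=\theta(q)<1$ with the following property. Let $L$ be large and let at least half of the $w_i$ equal 1. Then one joint eigenvalue $\lambda(u)$, of multiplicity one, satisfies $|\lambda-1|\leq e^{-cL}$ on $\Ann[\frac12,\frac52]$. All others satisfy $|\lambda|\leq\theta$ there.
\end{lemma}

\begin{proof}
We let $q$ vary over the real interval $[5,L^4]$. Constants in Steps~1--4 are absolute.

We use these facts about the partition algebra $\calP_L(q)$~\cite{hr}. Its basis consists of the set partitions of two rows of $L$ points, and its structure constants are powers of $q$. For integer $q$, a partition acts on $\mathbb C^{[q]^L}$ as the indicator that colours are constant on its blocks. This action is faithful for $q\geq2L$. The trace of a partition is a power of $q$, which defines a trace for all $q$. The non-crossing partitions in $\calP_n(q)$ span the Temperley--Lieb algebra on $2n$ strands with loop weight $\sqrt q$. Each is $q^{j/2}$ times a Temperley--Lieb diagram, with $|j|\leq n$.

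Expanding the indicators defines $T(u)\in\calP_L(q)$. Apart from the factors $\kappa$, its coefficients are Laurent polynomials in $u$ and $x$. The identities behind Lemma~\ref{lem:alg} hold for all large integers $q$, and hence for real $q$. Let $\lambda(u)$ be the value at $T(u)$ of a character of the commutative algebra that these elements generate.

\smallskip\emph{Step 1: $|\lambda|\leq q^C$ on $\Ann[0,3]$.}
By reflection and the maximum principle, we may take $|u|=1$. Build an $L\times N$ rectangle by moving a staircase path of $n=L+N+1$ vertices across one square at a time. This expresses the rectangle as a product $U$ of the operators in Lemma~\ref{lem:alg}(a), all of which are non-crossing.

Represent the Temperley--Lieb algebra on $(\mathbb C^2)^{\otimes2n}$, using
\[\omega=r^{-1/4}|01\rangle+r^{1/4}|10\rangle\]
for cups and caps. This preserves adjoints, so $\|U\|\leq1$. Bend all legs to one side. Then $U$ becomes a combination of words of length $4n$ with $\ell^1$ norm at most $q^{Cn}$, and each diagram becomes a non-crossing product of copies of $\omega$.

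Rewrite a word by applying $|01\rangle=r^{1/4}\omega-r^{1/2}|10\rangle$ repeatedly to its last occurrence of $01$, ignoring positions that are already paired. Each 0 contributes a total absolute weight of at most $\sum_jr^{j/2}<3$. The resulting vectors consist of non-crossing copies of $\omega$, with the unpaired letters lying outside all arcs and reading $1\cdots10\cdots0$. They span, and replacing $\omega$ by $01$ puts them in bijection with words. So they form a basis, which contains the diagrams. The diagram coefficients of $U$ therefore have $\ell^1$ norm at most $q^{Cn}$.

Gluing the vertical sides sends each partition to one partition times at most $q^N$. Hence the coefficients of $T(u)^N$ have $\ell^1$ norm at most $q^{C(L+N)}$. Take $N$th roots and let $N\to\infty$.

\smallskip\emph{Step 2: a functional equation.}
Let $g(u)=\lambda(u/x)\lambda(ux)-\lambda(u)$, so that $|g|\leq q^C$ on $\Ann[1,2]$. The function $\lambda(u)\prod_i\kappa(uw_i)$ is a Laurent polynomial of degree at most $L$. Thus $|\lambda|\leq q^CC^L$ for $1\leq|u|\leq3/2$, and $|g|\leq q^CC^L$ for $|u-x|\leq r/2$. By Lemma~\ref{lem:alg}(c) and the Schwarz lemma, $|g|\leq q^Ce^{-L}$ for $|u-x|\leq cr$.

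This disc contains a boundary arc of $\Ann[1,2]$ of fixed angle. Its harmonic measure from $\Ann[\frac54,\frac74]$ is bounded below uniformly in $r$, by rotational symmetry and Harnack's inequality. Since $q\leq L^4$, the two-constants theorem gives
\begin{equation}\label{eq:fe}
|\lambda(u/x)\lambda(ux)-\lambda(u)|\leq e^{-cL}\quad\text{on }\Ann[\tfrac54,\tfrac74].
\end{equation}

\emph{Step 3: the solution 1 is isolated.}
Call $\lambda$ \emph{leading} if $|\lambda-1|\leq1/2$ on $\Ann[\frac12,\frac52]$. In that case write $\log\lambda=\sum_nl_nu^n$. On $|u|=r^{3/2}$ we have
\[\sum_n(x^n+x^{-n}-1)l_nu^n=\log(1+g/\lambda).\]
Now $|x^n+x^{-n}-1|\geq\frac34r^{-|n|}$. So \eqref{eq:fe} and Cauchy's estimates give $|l_n|r^{3n/2}\leq Ce^{-cL}r^{5|n|/4}$. Summing, $|\lambda-1|\leq Ce^{-cL}$ on $\Ann[\frac12,\frac52]$.

\smallskip\emph{Step 4: counting leading eigenvalues.}
Let $\Pi(q)$ be the sum of the idempotents of the leading characters. It is continuous in $q$. To see this, choose a linear combination $X$ of the $T(u)$ that separates the characters at $q_0$. As $q\to q_0$, characters accumulate only at characters for $q_0$. By Step~3, both being leading and not being leading pass to the limit. So near $q_0$, $\Pi(q)$ is the Riesz idempotent of $X$ for a fixed contour.

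Take $q=L^4$ and $u\in\Ann[\frac12,\frac52]$. Then $B$ and $\kappa/q$ are $1+O(q^{-1/2})$. Also $A(u),A(u')=O(q^{1/2})$ and $A(u)A(u')=O(q^{-1/2})$. We compare $T(u)$, on proper rows, with $q^{-L}$ times the all-ones matrix. Fix $\sigma$ and expand the product of the face weights and side indicators. Apart from the factors $B$, it is a product over $i$ of terms
\[(1-[\tau_i=\sigma_i])(1+a_i[\tau_i=\sigma_{i-1}])(1+b_i[\tau_i=\sigma_{i+1}]),\]
where $a_i,b_i=O(q^{1/2})$ and $a_ib_i=O(q^{-1/2})$, since these estimates depend only on $|u|$. So the difference of the two matrices has absolute row sums $O(Lq^{-1/2})=o(1)$. The same holds for columns. Hence, uniformly in $u$, the matrix $T(u)$ is within $o(1)$ in norm of the projection onto the indicator of proper rows. It follows that $\Pi(L^4)$ has rank one and $\Pi e\neq0$, where $e\in\calP_L$ is the projection onto constants.

The spaces $\Pi\calP_L\Pi$, $\Pi\calP_Le$ and $e\calP_Le$ are images of idempotent linear maps that vary continuously with $q$. They have dimension one at $q=L^4$, and so throughout. The algebra is semisimple at $q=L^4$, being closed under adjoints, and therefore for all but finitely many $q$. At such $q$ these dimensions make $\Pi$ and $e$ conjugate, so $\tr\Pi=\tr e=1$. By continuity $\tr\Pi=1$ for every $q$. For our integer $q$ there is thus exactly one leading eigenvalue, counted with multiplicity.

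\smallskip\emph{Step 5: the other eigenvalues.}
Fix the integer $q$. If no $\theta$ works, there are non-leading eigenvalues with $L\to\infty$ whose maximum modulus on $\Ann[\frac12,\frac52]$ is at least $1-o(1)$. By Step~1 a subsequence converges locally uniformly on $r^3<|u|<1$, to a function $\lambda$ that attains modulus at least one. The limit satisfies $\overline{\lambda(u)}=\lambda(x^3/\bar u)$. By \eqref{eq:fe} and analytic continuation, it also satisfies
\[\lambda(u)=\lambda(ux)/\lambda(ux^2)\qquad(r<|u|<1).\]
The right side is meromorphic across $|u|=1$, where its numerator and denominator are complex conjugates. So $|\lambda|=1$ on that circle, and by symmetry on $|u|=r^3$. The maximum principle makes $\lambda$ constant, and the equation gives $\lambda=1$. This contradicts the choice of non-leading eigenvalues.
\end{proof}

\section{Mixing across strips}\label{sec:strips}

From now on $T$ has all $w_i=1$ and acts on proper rows. Let $P$ be $T(x)$ divided by its largest eigenvalue, and let $\psi$ be its positive unit eigenvector. By Lemma~\ref{lem:fill}, $P$ is primitive for $L\geq13$. After increasing $\theta<1$, we have $\|P-\psi\psi^*\|\leq\theta$ for all these $L$.

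Consider a cylinder with $m\geq12$ rows and circumference $L$. Its number of colourings is a matrix indexed by the partial colourings of its lower and upper boundary edges. Let $D(m,L)$ be the spread of this matrix. It is non-increasing in $m$, and $D(m+2,L)\leq D(P^{m+1})\leq D(m,L)$.

As $P$ is normal, row $\sigma$ and column $\sigma$ of $P^j$ have the same Euclidean norm. If this is at most $e^t\psi(\sigma)$ for every $\sigma$, then
\begin{equation}\label{eq:smooth}
|P^{2j+n}(\sigma,\tau)-\psi(\sigma)\psi(\tau)|\leq e^{2t}\theta^n\psi(\sigma)\psi(\tau).
\end{equation}
The hypothesis holds when $D(P^{2j})\leq2t$. Indeed, then $P^{2j}\leq e^{2t}\psi\psi^*$ entrywise, and $P^*$ is $P$ times a cyclic shift. Consequently
\begin{equation}\label{eq:boost}
D(m,L)\leq t\quad\Longrightarrow\quad D(m+\lceil C(t+1)\rceil,L)\leq1.
\end{equation}
Let $M(L)$ be the least $m\geq13$ such that $D(m,L')\leq1$ for $13\leq L'\leq L$. By (F) and \eqref{eq:boost}, $M(L)=O(L)$. We improve this in two stages.

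\subsection{A sublinear bound}

Let $m$ be large and even. Let $G(u,v)$ be the transfer matrix on a cycle of $2m$ squares, with $m$ consecutive parameters $u$ and $m$ parameters $v$, normalised by $\kappa$ as before. Reading a torus by columns gives $\tr G(u,v)^L=\tr T(u)^mT(v)^m$. Put $G=G(x,x^2)$.

\begin{lemma}\label{lem:bent}
The spectral radius of $G$ is at most $\exp(e^{-cm})$, and $D(G^n)\leq1$ for some $n\leq Cm$.
\end{lemma}

\begin{proof}
An entry of $G(u,v)^n$ equals $\tr XY$. Here $X$ and $Y$ are products of $m$ row matrices with fixed end colours, and with parameters $u$ and $v$ respectively. If $|u|\in\{1,r^3\}$, then $\|X\|\leq1$ by Lemma~\ref{lem:alg}(a) and reflection.

If $|u|=r^{3/2}$, split $X=X_1X_2$ into halves. Then $\tr X_iX_i^*$ is an entry of the $n$th power of a cyclic transfer matrix with $m/2$ parameters $u$ and $m/2$ parameters $x^3/\bar u=-u$. By Lemma~\ref{lem:gap} it is at most $E=\exp(ne^{-cm})$. So $X$ has trace norm at most $E$. Both statements also apply to $Y$.

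For $|u|=r^{3/4}$, apply the maximum principle to $\zeta\mapsto G(\zeta u,\zeta u')^n$ on $\Ann[-\frac34,\frac34]$. It shows that the entries of $G(u,u')^n$ have modulus at most $E$. For $|u|=r^{3/2}$, Lemma~\ref{lem:gap} gives the same bound, and bounds every $2\times2$ minor by $E\theta^n$. By the three circles theorem at $u=x$, the entries of $G^n$ are at most $E$, and its $2\times2$ minors have modulus at most $2e^{-cn}$.

Since $\tr G^L\geq1-o(1)$, the spectral radius of $G$ is at least one. Also every entry of $G^{50}$ is positive, and hence at least $C^{-m}$. To see this, extend both end columns greedily to the middle, beginning each column at its most constrained vertex, and repair the seam with tiles. It follows that all entries of $G^n$ are at least $C^{-m}$ for $n\geq100$. Comparing this with the minors gives $D(G^n)\leq1$ for some $n\leq Cm$.
\end{proof}

\begin{lemma}\label{lem:sub}
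$M(L)=o(L)$.
\end{lemma}

\begin{proof}
Fix $m$, put $\varepsilon=2e^{-cm}$, and let $L$ be large. Let $k(\tau)$ be the norm of row $\tau$ of $P^m$, and let $Z=\sum_\tau k(\tau)^2$. Lemma~\ref{lem:bent} gives $1\leq Z\leq e^{\varepsilon L}$. The distribution $p=k^2/Z$ is the law of one row of the torus whose column matrix is $G$.

Expose the columns of this torus in order. By Lemma~\ref{lem:bent}, the continuations of two choices for a column can be coupled to differ in $O(m)$ columns on average. For any $F$ that is $C$-Lipschitz in Hamming distance, Azuma's inequality therefore gives
\begin{equation}\label{eq:conc}
p(F\geq\E_pF+s)\leq\exp\bigl(-s^2/(Cm^2L)\bigr).
\end{equation}

By (F), $\log k$ is $C$-Lipschitz, as is $\log P^my$ for every non-zero $y\geq0$. In particular $\min\psi\geq e^{-CL}$. Fix $\sigma$ and let $v_j$ be column $\sigma$ of $P^j$. Then $\langle v_j,\psi\rangle=\psi(\sigma)$, so the non-increasing sequence $\|v_j\|$ stays in $[e^{-CL},1]$. Hence some $j\leq Cm/\varepsilon$ has $\|v_j\|\leq e^{\varepsilon L}\|v_{j+m}\|$. Put $v=v_{j+m}/\|v_{j+m}\|$. By Cauchy--Schwarz, $v\leq e^{\varepsilon L}k$ and $\psi\leq k$.

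Both $F_1=\log(v/k)$ and $F_2=\log(\psi/k)$ satisfy $F_i\leq\varepsilon L$ and $\E_pe^{2F_i}=1/Z\geq e^{-\varepsilon L}$. Thus $p(F_i\geq-\varepsilon L)\geq e^{-4\varepsilon L}$. By \eqref{eq:conc}, $\E_pF_i\geq-\eta L$ with $\eta=Cm\sqrt\varepsilon$. Jensen's inequality gives
\[\psi(\sigma)/\|v_{j+m}\|=\langle v,\psi\rangle=Z\,\E_pe^{F_1+F_2}\geq e^{-2\eta L}.\]
So \eqref{eq:smooth} applies with $t=2\eta L$ and with a power of $P$ independent of $L$ and $\sigma$. Hence $\limsup M(L)/L\leq C\eta$. Now let $m\to\infty$.
\end{proof}

\subsection{A polylogarithmic bound}

\begin{lemma}\label{lem:strip}
For large $L$, $M(L)\leq C\log^2L$. Moreover, take a box with $M(L)$ rows and between $12$ and $L$ columns, with any colours on its left and right boundary edges. Its bottom-to-top counting matrix has spread at most $C(\log\log L)^2$.
\end{lemma}

\begin{proof}
In a strip of $m$ rows, call $g=M(m)$ consecutive columns a \emph{wall}. Remove the upper and lower constraints of a wall and close it into a cylinder of circumference $m$. By (F), this changes its number of colourings by a factor $e^{O(g)}$. By the definition of $g$, the original number is therefore
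\[e^{O(g)}\alpha(\text{left neighbouring column})\,\gamma(\text{right neighbouring column}),\]
where $\alpha,\gamma$ do not depend on the colours above and below.

Cut a cylinder of circumference $L_1+L_2$ at two walls, where $L_1,L_2>g$. Cut cylinders of circumferences $L_1$ and $L_2$ at one wall each. The same weighted pieces remain in both cases, so
\[D(m,L_1+L_2)\leq D(m,L_1)+D(m,L_2)+Cg.\]
With $m=M(L)$, \eqref{eq:boost} now gives
\[M(2L)\leq M(L)+CM(M(L)).\]
By Lemma~\ref{lem:sub} this first implies $M(L)=O(\sqrt L)$. Substituting back gives $\sqrt{M(2L)}\leq\sqrt{M(L)}+C$, and so $M(L)=O(\log^2L)$.

For a box of length $L'>2g$, use a wall at each end. Its spread is at most $D(m,L'-g)+Cg\leq Cg$. For shorter boxes, (F) gives this bound directly. Finally $g=M(M(L))=O((\log\log L)^2)$.
\end{proof}

\section{Exponential decay}\label{sec:decay}

Two boundary colourings that differ on one edge are \emph{$\ell$-close} if their distributions can be coupled so that, with probability at least $1-\ell^{-10}$, they agree at every vertex farther than $\ell^{1/4}$ from that edge.

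\subsection{Squares and block dynamics}

\begin{lemma}\label{lem:square}
For large $\ell$, any two boundary colourings of an $\ell\times\ell$ box that differ on one edge are $\ell$-close.
\end{lemma}

\begin{proof}
Put $d=\ell^{1/4}/4$. Rows above the edge, spaced $M(\ell)+1$ apart, form a Markov chain with the same transitions under both distributions. By Lemma~\ref{lem:strip}, each step couples with probability at least $e^{-C(\log\log\ell)^2}$. So everything more than $d$ rows above the edge can be coupled with failure probability at most $\ell^{-11}$. Fix these rows. What remains is a box, and we repeat the argument in the other three directions.
\end{proof}

Suppose that each $\ell\times\ell$ box $X$ is assigned a \emph{block} $\Lambda_X$ with $R\cap X\subseteq\Lambda_X\subseteq R\cap X^+$. Here $X^+$ is $X$ enlarged by 11 on each side. Suppose also that the boundary colourings of a block obtained from arbitrary colours on its edges to the rest of $R$ all extend, and are $\ell$-close when they differ on one edge.

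Resample each block at rate one in two coupled colourings. To couple an update, change its boundary one edge at a time and treat the components of the block separately. Let $p_v$ be the probability of disagreement at $v$. If no block containing $v$ touches a disagreement in the boundary of $R$, then
\begin{equation}\label{eq:block}
\frac{dp_v}{dt}\leq-\ell^2p_v+\sum_ya(v,y)p_y.
\end{equation}
Each edge from $y\notin\Lambda_X$ to the component of $v$ in $\Lambda_X$ contributes to $a(v,y)$. The contribution is $1$ if the edge is within $\ell^{1/4}$ of $v$, and $\ell^{-10}$ otherwise. A given edge inside $R$ bounds $O(\ell)$ blocks. So all row and column sums of $a$ are $O(\ell^{3/2})$, which is at most $\ell^2/2$ for large $\ell$. Also $a(v,y)=0$ unless $d_R(v,y)\leq|X^+|$.

First fix such an $\ell$, let $R$ be arbitrary, and update only the boxes contained in $R$. By Lemma~\ref{lem:square}, \eqref{eq:block} holds when $\dist(v,R^c)>3\ell$. Comparison with a supersolution gives
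\begin{equation}\label{eq:bulk}
p_v(t)\leq e^{-t}+Ce^{-c\dist(v,R^c)}.
\end{equation}
Start both chains in equilibrium and take a limit point as $t\to\infty$. This proves the following.

\begin{lemma}\label{lem:bulk}
For any region $R$ and any two boundary colourings that extend, there is a coupling in which each $v$ disagrees with probability at most $Ce^{-c\dist(v,R^c)}$.
\end{lemma}

\subsection{Rough boundaries and strong spatial mixing}

\begin{lemma}\label{lem:rough}
Let $\Lambda$ be a region and let $O$ be the infinite component of $\Lambda^c$. Suppose that every vertex of $\Lambda^c$ is within distance $12$ of $O$. For $\ell$ larger than a constant depending on $q$, any two roomy boundary colourings of $\Lambda$ that differ on one edge are $\ell$-close.
\end{lemma}

\begin{proof}
Uncolour the edge, and let $y$ be its inner endpoint. Both distributions are mixtures of the resulting distribution conditioned on the colour of $y$. So it suffices to bound the influence of $y$. Put $d=\lfloor\ell^{1/4}\rfloor$ and $m=\lceil\log^2d\rceil$. Delete the ball of radius $d$ about $y$ from the component of $y$ in $O^c$. At most $6(d+1)$ components remain. We couple them in turn, conditioning on those already coupled. Let $F$ be the next one.

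\emph{Cuts.} For each positive multiple $t$ of $10m$ below $d-10m$, consider the cycle of vertices at distance $t$ from $y$. Call its vertices within distance $m$ of $O$ \emph{exposed}, and join each of them to $O$ by a shortest path. If no vertex is exposed, let $\Gamma$ be the cycle. Otherwise, each arc between consecutive exposed vertices, with its two paths, is a walk whose \emph{ends} lie in $O$. Close these walks through a common base point in $O$. Their winding numbers sum to that of the cycle, so one of them winds differently around $y$ and $F$. Let $\Gamma$ be that walk without its ends. In both cases $\Gamma$ is connected and separates $y$ from $F$ in $O^c$.

\emph{Coupling on a cut.} Let $N=\{z\in\Lambda:|\dist(z,y)-t|\leq4m\}$, and condition on any two feasible colourings outside $N$. Couple $\sigma,\sigma'$ on $N$ by Lemma~\ref{lem:bulk}. A vertex $j$ steps along one of the two shortest paths from its end has distance $j$ from $O$. Interior vertices of the arc have distance more than $m$ from $O$. So, except with probability $Ce^{-cs}+Cde^{-cm}$, the colourings agree at all vertices that are within distance 30 of $\Gamma$ and farther than $s$ from both ends. Choose a constant $s$ that makes this probability at most $1/2$.

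On the event of agreement, overwrite $\sigma'$ by $\sigma$ within distance $s$ of the ends. Every resulting conflict has an endpoint farther than 30 from $\Gamma$. Repair it with a clear tile containing that endpoint. We obtain a colouring that equals $\sigma$ on $\Gamma\cap\Lambda$, and differs from $\sigma'$ only on a fixed subset of $N$ of bounded size. Hence the two laws on $\Gamma\cap\Lambda$ are within total variation distance $1-c$.

\emph{Iteration.} The cuts are disjoint and connected, and each separates $y$ from $F$. They can therefore be ordered so that each separates its predecessors from its successors. Their colourings form a Markov chain, and each transition contracts total variation distance by $1-c$. The total failure probability is at most $6(d+1)(1-c)^{d/(10m)-3}\leq\ell^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
Fix a large $\ell$ and let $h_0=(\ell+22)^2+1$. Choose a clear tile $t(v)$ containing each $v\in R$, and set
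\[\Lambda_X=R\cap\bigcup_{v\in R\cap X}t(v).\]
All boundary colourings of $\Lambda_X$ that arise are roomy. A vertex of $X\setminus\Lambda_X$ lies in a component of $R^c$ too large to fit in $X^+$. A vertex outside $X$ is within distance 12 of the complement of $X^+$. So Lemma~\ref{lem:rough} applies to every block.

Take a stationary coupling of the block dynamics for $\calB$ and $\calB'$. When $d_R(w,v)>|X^+|$, the component of $v$ in any block is not adjacent to $w$, so \eqref{eq:block} holds. It gives
\[p_v\leq\tfrac12\max\{p_y:d_R(v,y)\leq|X^+|\}.\]
Iterate this inequality and sum over $v\in R'$.
\end{proof}

With a free boundary, sum \eqref{eq:block} over $v$. The expected Hamming distance decays at rate at least one, so the spectral gap of the block dynamics is at least one:
\begin{equation}\label{eq:poincare}
\Var f\leq\sum_X\E\Var_{\Lambda_X}f.
\end{equation}
Here $\Var_\Lambda$ is the variance given the colours outside $\Lambda$.

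\subsection{Arbitrary boundary colourings}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Let $n=|R|\geq2$, and let $N$ be the part of $R$ within distance $m=\lceil C\log n\rceil$ of $R^c$. Contracting the connected set $R^c$ shows that $N$ is a subgraph of a planar graph of radius at most $m$. Such a graph has treewidth at most $3m+1$~\cite{rs}. Dynamic programming therefore counts and samples list colourings of $N$ in polynomial time.

Any colouring of $N$ that respects $\calB$ yields one of $R$: colour the rest arbitrarily and repair it with tiles. This decides existence and gives a starting state.

In one \emph{round}, update the $\ell\times\ell$ boxes inside $R$ for time $C\log n$, and then resample $N$ given the rest. By \eqref{eq:bulk}, two copies agree on $R\setminus N$ before the last step with probability at least $1/2$, and then they coalesce. So $O(\log\frac1\delta)$ rounds suffice.

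Fixing the colour of a vertex adjacent to $R^c$ leaves an instance without holes. The standard reduction from counting to sampling~\cite{jvv} now gives an FPRAS.
\end{proof}

\section{Rapidly mixing Glauber dynamics}\label{sec:glauber}

In this section the boundary is free. A block may be frozen, so \eqref{eq:poincare} cannot be compared directly with single moves. We shall use the following familiar fact (see~\cite{dffv}).
\begin{quote}
(D) If the vertices of a graph are ordered so that each list has at least two more colours than the vertex has earlier neighbours, then moves connect all list colourings.
\end{quote}
Its proof is by induction: move the last vertex aside whenever a neighbour needs its colour.

\subsection{Absorbing a cascade}

Fix a proper 3-colouring of the lattice that depends only on $i+j\bmod3$, and call it \emph{standard}.

\begin{lemma}\label{lem:absorb}
Consider the triangle and band
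\[\nabla=\{i,j\geq0,\ i+j<n\},\qquad\Sigma=\{i,j\geq-2,\ n\leq i+j\leq n+64\}.\]
Any two colourings of a region $R$ that agree outside $\nabla$ and are standard on $R\cap\Sigma$ are connected by moves in $\nabla\cup\Sigma$. The same holds after any lattice symmetry.
\end{lemma}

\begin{proof}
Use the coordinates \emph{column} $h=i-j$ and \emph{level} $t=i+j-n$. The \emph{parents} of $(h,t)$ are its lower neighbours $(h\pm1,t-1)$ and $(h,t-2)$. Rename colours so that levels $0,1,2\bmod3$ have standard colours $2,5,1$. Call levels $4,7,10,\dots$ \emph{reserved}.

Let $Z$ be the part of levels 0 and 1 with $i,j\geq0$. Add the missing vertices of these two levels of $\Sigma$, with standard colours and with no edges to lower levels. Ignore levels above 1. Apply (D), with lists $[q]$ on $R\cap\nabla$ and $[5]$ on $Z$. It gives moves between our two colourings, which return $Z$ to its standard state.

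We must accompany the moves on $Z$ by moves on higher levels. It suffices to do this in the full half-plane $t\geq0$, starting from the standard colouring, and then to discard moves outside $R$. We use only colours in $[5]$ and vertices in
\[\Omega=\{2\leq t\leq3,\ i,j\geq0\}\cup\{4\leq t\leq62,\ i,j\geq-1\}.\]
Call a colouring \emph{tidy} if it is standard outside $Z\cup\Omega$ and, above level 1, uses colour 5 exactly on the reserved levels. Let $(\mathrm C_s)$ be the statement that tidy colourings which agree below level $s$ are connected by moves in $\Omega$ on levels at least $s$.

Statement $(\mathrm C_4)$ follows from (D). On levels 5 to 60, an unreserved vertex has four colours and at most two unreserved parents. On level 62 it has the colours $1,3,4$ and one unreserved parent.

\emph{Claim.} Let $s\in\{2,3,4\}$, and fix the part below level $s$ of a tidy colouring. Let $v\in Z$ if $s=2$, and let $v\in\Omega$ have level $s-1$ otherwise. Consider a move at $v$ that is legal below level $s$ and, if $s>2$, does not involve colour 5. Then some tidy extension before the move is connected to some tidy extension after it, using this move and moves in $\Omega$ on levels at least $s$.

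Each level is an independent set, so the claim gives $(\mathrm C_4)\Rightarrow(\mathrm C_3)\Rightarrow(\mathrm C_2)$. With $(\mathrm C_2)$, the claim lets us perform each move on $Z$ and finally restore the standard colouring. It remains to prove the claim.

If the move involves colour 5, colour levels 2 and 3 greedily from $[4]$, treating $v$ as having its other colour, and extend tidily. The move is then legal. Otherwise let it change $a$ to $d$, where $\{a,b,c,d\}=[4]$. We construct a finite Kempe chain. Its vertices will carry the \emph{chain labels} $\hat a,\hat d$. Label $v$ with $\hat a$, and label the other vertices below level $s$ or outside $\Omega$ by their colours. Go through levels $s,\dots,61$ of $\Omega$, using the first rule that applies.
\begin{enumerate}
\item On a reserved level, if no parent is $\hat d$, use 5.
\item If no parent is in the chain, use one of $a,d$ that no parent has.
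\item Use one of $b,c$ that no parent has.
\item Now the parents are $b$, $c$ and a chain label. Use the other chain label.
\end{enumerate}
A vertex on a reserved level never receives $a$, $d$ or $\hat d$.

Suppose that the chain steps from $(h,t)$ to $(h+1,t+1)$, with $t\geq4$. Then $p=(h+2,t)$ and its parent $(h+1,t-1)$ have labels in $\{b,c\}$. The chain lies in $i,j\geq0$, so $p\in\Omega$. We show that one of the other two parents of $p$ is in the chain. If not, and $p$ is on a reserved level, then rule~1 applies to $p$. If $p$ is on another level, one of those two parents is reserved, so rule~2 applies. Both are contradictions. Thus such a step requires a chain vertex in a column at least $h+2$, on level $t-1$ or $t-2$. The mirror statement also holds. By induction, the chain stays within four columns of $v$.

Suppose that on levels at least $t\geq2$ the chain has no column greater than $H$. A chain vertex in column $H$ on a level at least $t+3$ must then have its chain parent in the same column. One on a level at least $t+11$ would give six consecutive chain vertices in that column. Three of them would be labelled $\hat d$, at levels spaced by four. One of these levels is reserved, which is impossible. So the chain loses a column on each side every eleven levels, and it does not reach level 57. Level 61 is therefore all 5, and we colour level 62 from $\{1,3,4\}$.

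Read $\hat a,\hat d$ as $a,d$. No chain vertex has a neighbour labelled $a$ or $d$, and no $\hat d$ has a neighbour labelled 5. We may therefore move every $\hat d$ to 5, then every $\hat a$ to $d$, and then every $\hat d$ to $a$. Both before and after this exchange, moving all vertices on reserved levels to 5 gives a tidy colouring. This proves the claim.
\end{proof}

\subsection{Growing a standard droplet}

Partition the lattice into \emph{aligned} tiles by a square grid. For a colouring $\sigma$ and a finite union $X$ of aligned tiles, define $\sigma^X$ as follows. Make $R\cap X$ standard. Then go through the four parity classes of aligned tiles. Refill each tile outside $X$ that touches a conflict, by a fixed rule depending only on the tile and its neighbouring colours.

By Lemma~\ref{lem:fill}, $\sigma^X$ is proper. It depends only on $\sigma$ outside $X$, and it equals $\sigma$ if $\sigma$ is already standard on $X$. Adding a tile to $X$ changes $\sigma^X$ only within a bounded distance of that tile.

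\begin{lemma}\label{lem:rhombus}
There is a constant $k$ with the following property. Let $I$ be a segment perpendicular to an edge direction, and let $\Diamond$ be the rhombus with angles $60^\circ,120^\circ$ and long diagonal $I$. Suppose that $X$ contains the $k$-neighbourhood of $I$. Let $X'$ be $X$ together with all aligned tiles that meet $\Diamond$. Then moves within distance $k$ of $\Diamond$ connect $\sigma^X$ to $\sigma^{X'}$.
\end{lemma}

\begin{proof}
Add the tiles one at a time. Each change lies in a copy of $\nabla$ obtained by enlarging one half of $\Diamond$ by a bounded margin. The band of this copy is within a bounded distance of $I$, so it is standard. Apply Lemma~\ref{lem:absorb}.
\end{proof}

Let $\rho$ be large and even. The \emph{net} consists of the vertices at which $i+j$ or $2i-j$ is $0$ or $1$ modulo $\rho$. The other vertices fall into \emph{cells} of diameter at most $\rho$, indexed by $\lfloor(i+j)/\rho\rfloor$ and $\lfloor(2i-j)/\rho\rfloor$. Order the cells lexicographically. Given the colours on the net, the cells are independent.

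\begin{lemma}\label{lem:droplet}
Let $\varepsilon>0$ and let $\rho$ be large. Each cell $z$ has an event $\mathcal G_z$ with these properties.

\textup{(a)} It is determined by later cells within distance $300\rho$ of $z$.

\textup{(b)} It has probability at least $1-\varepsilon$, given any feasible colouring of the net.

\textup{(c)} Colourings in $\mathcal G_z$ that differ only on $z$ are connected by moves within distance $C\rho$ of $z$.
\end{lemma}

\begin{proof}
Call a set \emph{marked} if it is farther than 200 from the net and every aligned tile that meets it is standard. Let $Y$ be farther than 200 from the net. Condition on the net, on some aligned tiles being standard, and on any colours farther than 100 from $Y$. Then $Y$ is marked with probability at least $q^{-C|Y|}$. This follows from the map $\sigma\mapsto\sigma^X$, where $X$ consists of the conditioned tiles and those meeting $Y$.

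Let $H_s(o)$ be the ball of radius $s$ about $o$, which is a regular hexagon. For one of its corners and an integer $a\in[0.6s,0.9s]$, join the two boundary points at distance $a$ from that corner by a chord. The chord meets the sides at $30^\circ$. So for large $s$, its $k$-neighbourhood is covered by $H_{s-1}(o)$ and two balls of constant radius $k_1$ about its endpoints. Call the corner \emph{helped} if both balls are marked for some $a$.

Suppose that all six corners are helped, and that $X$ contains these balls and $H_{s-1}(o)$. The six rhombi on the chords cover the boundary of $H_s(o)$. So Lemma~\ref{lem:rhombus} enlarges $X$ to contain $H_s(o)$.

The sides of the hexagon are transversal to the net. Only $O(1+s/\rho)$ values of $a$ put a ball near it. We can thus test $cs$ well-separated values in turn, and a corner fails to be helped with probability at most $e^{-cs}$. This bound survives conditioning on aligned tiles being standard.

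Let $z'$ be a cell within distance 2 of a vertex of $z+(100\rho,100\rho)$. For a large constant $s_0$, call $o\in z'$ a \emph{seed} if $H_{s_0}(o)$ is marked and all corners of $H_s(o)$ are helped for $s_0<s\leq\sqrt\rho$. If $H_{2\sqrt\rho}(o)\subseteq z'$, this has probability at least $c$, given everything outside that hexagon. There are $c\rho$ disjoint hexagons of this kind.

Let $\mathcal G_z$ be the event that some seed also has all its corners helped for $\sqrt\rho<s\leq103\rho$. It fails with probability at most $e^{-c\rho}+C\rho^2e^{-c\sqrt\rho}$, which gives (b). On the balls involved, $i+j$ is at least its value at $o$ minus $1.9s+O(1)$. This exceeds its values on $z$ by more than $\rho$, which gives (a).

For (c), start with $X$ equal to the tiles that meet the marked sets used. Then $\sigma^X=\sigma$ for both colourings. Grow $X$ until it contains $H_{103\rho}(o)\supseteq z$. At that point the two colourings $\sigma^X$ coincide.
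\end{proof}

\subsection{The spectral gap}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
Shifting either defining residue pair by $\rho/2$ gives four nets, and Lemma~\ref{lem:droplet} holds for each. For large $\rho$, every block in \eqref{eq:poincare} avoids one of them. Assign the block to such a net. Let $U_i$ be a product of the resampling projections of the blocks assigned to net $i$.

We use the detectability lemma~\cite[Lemma~2 and Corollary~3]{aav}. It states that if orthogonal projections $Q_j$ each commute with all but $g$ others, and $\sum Q_j$ has spectral gap $\gamma$, then any product of all the $1-Q_j$ has norm at most $(1+\gamma/g^2)^{-1/2}$ on the orthogonal complement of their common kernel. By \eqref{eq:poincare}, $\|U_4U_3U_2U_1f\|\leq(1-c)\|f\|$ when $\E f=0$. Each $U_i$ is a contraction that fixes functions of net $i$. Hence
\begin{equation}\label{eq:nets}
\Var f\leq C\sum_i\|f-U_if\|^2\leq C\sum_i\E\Var(f\mid\text{net }i).
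\end{equation}

Condition on one net, so that the cells have a product law. We follow the argument of~\cite{mt}. Let $\E_S$ denote averaging over a set $S$ of cells. Put $f_z=f-\E_zf$ and $d_z=\E_{>z}f_z$, so that $\Var f=\sum_z\|d_z\|^2$. Let $S_z$ be the set of cells that determine $\mathcal G_z$. Splitting according to $\mathcal G_z$ and using Cauchy--Schwarz gives
\[
\|d_z\|^2\leq2\E[1_{\mathcal G_z}\Var_zf]+2\varepsilon\|\E_{\{>z\}\setminus S_z}f_z\|^2.
\]
In the orthogonal decomposition of $f$ by subsets of cells, $d_y$ collects the subsets whose last cell is $y$. The last norm involves only subsets whose last cell lies in $S_z\cup\{z\}$. Its square is therefore at most $\sum_{y\in S_z\cup\{z\}}\|d_y\|^2$. The number of sets $S_z$ containing a given cell is bounded independently of $\rho$. Choosing $\varepsilon$ small, and then fixing $\rho$, we obtain
\[\Var f\leq4\sum_z\E[1_{\mathcal G_z}\Var_zf].\]

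Now average over the net. Given the colours outside the window in Lemma~\ref{lem:droplet}(c), there are boundedly many colourings, all equally likely. Cauchy--Schwarz along the connecting paths bounds each summand by $C\sum_v\E\Var_vf$, with $v$ in that window. Each vertex lies in boundedly many windows. With \eqref{eq:nets}, this gives
\[\Var f\leq C\sum_{v\in R}\E\Var_vf.\]
The Glauber dynamics therefore has spectral gap at least $1/(Cn)$. Its eigenvalues are non-negative and it has at most $q^n$ states, so $\tau(\delta)\leq Cn\log(q^n/\delta)$.
\end{proof}

\section{Computations}\label{sec:comp}

We prove Lemma~\ref{lem:alg}. The series for $\kappa$ gives
\begin{gather*}
|\kappa(u)|=|A(u)|\quad(|u|=1),\\
\kappa(u/x)\kappa(ux)=\varphi(u)\kappa(u),\qquad\varphi(u)=r^{-1}(1-xu)(1-xu').
\end{gather*}

\emph{Part (a).} The operator $W_u$ acts on $q-2$ or $q-1$ colours, according as the controlling corners differ or agree. On vectors of sum zero its eigenvalue is $A(u)$. On constants, its eigenvalues in the two cases are
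\[A(u)\frac{1-x^2u}{u-x^2}\qquad\text{and}\qquad A(u)\frac{1-x^3u}{u-x^3}.\]
All three have modulus $|A(u)|$ when $|u|=1$.

\emph{Part (b).} Put $p=q-3$ and $a(u)=A(u)/B(u)$, so that $u=(a-x)/(a-1/x)$. Let $u_2u_4u_6=x^3$, and write $a_j=a(u_j)$ and $c_j=a(u_j')$. For $\{j,k,l\}=\{2,4,6\}$, the relations $u_ju_j'=x^3$ and $u_j'=u_ku_l$ become
\begin{equation}\label{eq:ac}
c_j=-\frac{1+a_j}{1+pa_j},\qquad1+c_j(p+1+a_k+a_l)=a_ka_l.
\end{equation}
Let $E_1,E_2,E_3$ be the elementary symmetric functions of the $a_j$. Eliminating $c_j$ gives
\begin{equation}\label{eq:surface}
p+E_1+E_2+pE_3=0.
\end{equation}
Let $s_1,\dots,s_6$ be a proper colouring of a hexagon. Put $d_j=[s_{j-1}=s_{j+1}]$ and $e_j=[s_j=s_{j+3}]$. Up to the factors $B$, three faces around a central vertex have total weight
\[Y=\sum_{s\notin\{s_1,s_3,s_5\}}\ \prod_{j=2,4,6}(1+c_jd_j+a_j[s=s_j]).\]
There are $p+d_2+d_4+d_6-d_2d_4d_6$ choices for $s$. Also $e_jd_k=0$ and $d_kd_l=d_2d_4d_6$. Expanding, and using \eqref{eq:ac} for the coefficient of $d_j$, we get
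\begin{equation}\label{eq:star}
Y=p+E_1+\sum_{j=2,4,6}\bigl(a_ka_l(d_j+d_{j+3}+c_jd_jd_{j+3})-a_je_j\bigr)+Kd_2d_4d_6+E_3d_1d_3d_5,
\end{equation}
where
\[K=-1+(p+2)c_2c_4c_6+\sum_j\bigl(c_j+(p+2+a_j)c_kc_l\bigr).\]
Substituting the first relation in \eqref{eq:ac} yields
\[(K-E_3)\prod_j(1+pa_j)=(p+E_1+E_2+pE_3)(2+pE_1-p^2E_3).\]
So $K=E_3$, and $Y$ is unchanged by the half-turn $s_j\mapsto s_{j+3}$. This is the Yang--Baxter equation.

Take $(u_2,u_4,u_6)=(uw_i,\,x^3/(vw_i),\,v/u)$. The equation moves a face of parameter $v/u$ through two stacked faces of parameters $uw_i,vw_i$ and exchanges them. By (a), the extra face is invertible for generic $v/u$. Moving it around the cycle gives $T(u)T(v)=T(v)T(u)$.

\emph{Part (c).} Let $\sigma,\tau,\xi$ be three consecutive rows. An entry of $T(u/x)T(ux)$ is, up to the factors $\kappa$, the trace of a product of matrices $N_i(\tau_i,\tau_{i+1})$. Each $N_i$ is the weight of two stacked faces, and $\tau_i$ ranges over $[q]\setminus\{\sigma_i,\xi_i\}$. Let $f_i$ be the constant vector with value $[\sigma_i\neq\xi_i]$. Write $v=uw_i$, and apply \eqref{eq:star} with
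\[(u_2,u_4,u_6)=(v/x,\,x^2/v,\,x^2),\qquad(s_1,\dots,s_5)=(\sigma_{i+1},\sigma_i,\tau_i,\xi_i,\xi_{i+1}).\]
Here $a_6=0$ and $c_6=-1$, so the third face is $f_{i+1}$. By \eqref{eq:surface},
\[Y=-a_2a_4(1-d_3)(1-d_6)(1+e_2/a_4+e_4/a_2).\]
Direct substitution gives $1/a_4=a(v)$, $1/a_2=a(v')$ and $-a_2a_4B(v/x)B(vx)=\varphi(v)B(v)$. Therefore
\[N_if_{i+1}=\varphi(v)\,W_v(\sigma_i,\sigma_{i+1},\xi_i,\xi_{i+1})\,f_i.\]
The subspaces spanned by the $f_i$ thus contribute exactly $T(u)(\sigma,\xi)$ to the normalised trace. The remainder is the trace of the product of the quotient maps.

At $v=x$, the lower face forces $\tau_{i+1}=\sigma_i$ and the upper face requires $\tau_{i+1}\neq\xi_i$. The weight does not otherwise depend on $\tau_i$. So the image of $N_i$ lies in the span of $f_i$, and the quotient map vanishes. Each $i$ with $w_i=1$ therefore contributes a factor $u-x$ to the remainder.\qed

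\begin{thebibliography}{99}\small
\bibitem{al} M.~Aizenman and J.~Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21, 1988.
\bibitem{alex} K.~Alexander. Mixing properties and exponential decay for lattice systems in finite volumes. \emph{Ann. Probab.} 32, 2004.
\bibitem{aav} A.~Anshu, I.~Arad and T.~Vidick. A simple proof of the detectability lemma and spectral gap amplification. arXiv:1602.01210.
\bibitem{baxter} R.~J. Baxter. $q$ colourings of the triangular lattice. \emph{J. Phys. A} 19, 1986.
\bibitem{dffv} M.~Dyer, A.~Flaxman, A.~Frieze and E.~Vigoda. Randomly coloring sparse random graphs with fewer colors than the maximum degree. \emph{Random Structures Algorithms} 29, 2006.
\bibitem{dsvw} M.~Dyer, A.~Sinclair, E.~Vigoda and D.~Weitz. Mixing in time and space for lattice spin systems: a combinatorial view. \emph{Random Structures Algorithms} 24, 2004.
\bibitem{gmp} L.~A. Goldberg, R.~Martin and M.~Paterson. Strong spatial mixing with fewer colours for lattice graphs. \emph{SIAM J. Comput.} 35, 2005.
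\bibitem{hr} T.~Halverson and A.~Ram. Partition algebras. \emph{European J. Combin.} 26, 2005.
\bibitem{ik} A.~Izergin and V.~Korepin. The inverse scattering method approach to the quantum Shabat--Mikhailov model. \emph{Comm. Math. Phys.} 79, 1981.
\bibitem{jal} M.~Jalsenius. Sampling colourings of the triangular lattice. arXiv:0706.0489.
\bibitem{jvv} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem{lvm} M.~Las Vergnas and H.~Meyniel. Kempe classes and the Hadwiger conjecture. \emph{J. Combin. Theory B} 31, 1981.
\bibitem{mos} F.~Martinelli, E.~Olivieri and R.~Schonmann. For 2-D lattice spin systems weak mixing implies strong mixing. \emph{Comm. Math. Phys.} 165, 1994.
\bibitem{mt} F.~Martinelli and C.~Toninelli. Towards a universality picture for the relaxation to equilibrium of kinetically constrained models. arXiv:1701.00107.
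\bibitem{miz} C.~Mizgerd. The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126.
\bibitem{ott} S.~Ott. A new perspective on the equivalence between weak and strong spatial mixing in two dimensions. arXiv:2502.04117.
\bibitem{pr} J.~Platnick and D.~Randall. Efficient algorithms for uniformly sampling four- and five-colorings of grid regions. arXiv:2611.35288.
\bibitem{resh} N.~Reshetikhin. A method of functional equations in the theory of exactly solvable quantum systems. \emph{Lett. Math. Phys.} 7, 1983.
\bibitem{rs} N.~Robertson and P.~Seymour. Graph minors III. Planar tree-width. \emph{J. Combin. Theory B} 36, 1984.
\bibitem{ss} J.~Salas and A.~Sokal. Absence of phase transition for antiferromagnetic Potts models via the Dobrushin uniqueness theorem. \emph{J. Stat. Phys.} 86, 1997.
\bibitem{vjs} E.~Vernier, J.~L. Jacobsen and J.~Salas. $Q$-colourings of the triangular lattice: exact exponents and conformal field theory. \emph{J. Phys. A} 49, 2016.
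\end{thebibliography}

\end{document}
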